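\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\tp}{\otimes}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oa}{\mathcal{O}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
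\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}

\begin{document}
\title{Reflection Equation, Twist, and Commutative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the reflection equation (RE) algebra and the
Faddeev-Reshetikhin-Takhtajan (FRT) algebra of any finite dimensional
$\U_q(\g)$-module are twist-equivalent to one commutative algebra,
independent of $q$, whenever $q$ is not a root of unity. This follows from a
classification of all locally finite algebras of RE- and FRT-type, which
also holds over $\C[[h]]$ without any semisimplicity assumption. At roots of
unity the equivalence fails. We show that the RE and FRT algebras
nevertheless remain flat outside a finite set of roots of unity, and we bound
this set.
\end{abstract}

\section{Introduction.}
Fix a quasitriangular Hopf algebra $\Ha$ and a finite dimensional
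$\Ha$-module $V$, and write $R$ for the R-matrix acting on $V\tp V$. Donin and
Mudrov \cite{DM} proved that the RE algebra $\La_R$ is a twist of the FRT
algebra $\Ta_R$. More generally, they matched by a twist two classes of
algebras, those of RE-type and those of FRT-type. A related construction is
Majid's transmutation \cite{Mj}. Both sides of this equivalence are
noncommutative, and it does not describe either of them. For quantum groups,
we add a third side, which is commutative, and we find the exact range of
the parameter in which this can be done.

Let $\g$ be a semisimple Lie algebra and $\Omega$ its split Casimir acting on
$V\tp V$. The equations $[\Omega,A\tp A]=0$ define a subscheme $\M^\Omega$ of
$\M=\End(V)$. For general $V$, the best description of $\La_R$ and $\Ta_R$
that we know of is that of \cite{DS1,DM}: over $\C[[h]]$, their quotients by
torsion are flat deformations of $\C[\M^\Omega]$. For numerical $q$, this
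determines the Hilbert series only outside an unspecified countable set of
values. More is known for special modules, such as the vector representations
of the classical groups \cite{FRT,Ha,Oe} and, at generic $q$, the strongly
multiplicity free modules \cite{LZ}.

Our first result, Theorem \ref{class}, classifies the locally finite algebras
of FRT- and RE-type. They are precisely the twists of the commutative algebras
on which the left and right split Casimirs agree. This holds for $\U_q(\g)$ at
every $q$ that is not a root of unity. It also holds over $\C[[h]]$, for
quantizations of arbitrary finite dimensional Lie algebras and for algebras
with torsion.

As a consequence, for every $V$ and every $q$ that is not a root of unity, we
obtain twist-equivalences
$$
\La_R\;\sim\;\Ta_R\;\sim\;\C[\M^\Omega],
$$
see Theorem \ref{main}. The range is optimal: for nontrivial $V$, the second
equivalence fails at each root of unity at which $\U_q(\g)$ is defined,
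Theorem \ref{iff}. Over $\C[[h]]$, we identify the torsion discarded in
\cite{DM}. It is the ideal of $\M^\Omega$, and it is killed by $h$.

Our second result, Theorem \ref{flat}, says that flatness outlives the twist.
For all but finitely many roots of unity, $\La_R$ and $\Ta_R$ have the Hilbert
series of $\C[\M^\Omega]$, in all degrees at once. We give an explicit, though
crude, bound for the orders of the exceptions, and a version in positive
characteristic. Exceptions of large order do occur. We do not determine their
exact set.

We use Drinfeld's twist \cite{Dr1,Dr2} and its numerical version due to
Kazhdan and Lusztig \cite{KL,NT}. Donin and Shnider applied this twist to
$\Ta_R$ in \cite{DS1}; in the formal semisimple case and modulo torsion,
Theorem \ref{main} is close to what their proof gives. They treated functions
on the group in \cite{DS2}. Over $\C[[h]]$, the construction of
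quasi-commutative algebras from commutative ones with coisotropic stabilizers
is due to Li-Bland and \v Severa \cite{LS}. What we add is the converse, the
passage to all admissible $q$, and the results at roots of unity.

Section \ref{sQG} fixes notation and states the known results we need.
The twist-equivalences are established in Section \ref{sTE}. Section
\ref{sApp} applies them to quantization on matrix spaces.

\section{Quantum groups and Drinfeld's twist.}
\label{sQG}
\subsection{The associator.}
Let $X,Y$ be operators on a finite dimensional complex vector space, neither
of which has two eigenvalues differing by a nonzero integer. The equation
\begin{equation}
\label{hyp}
\Psi'=\Bigl(\frac{X}{x}+\frac{Y}{x-1}\Bigr)\Psi
\end{equation}
has unique solutions on $(0,1)$ of the form
$$
\Psi_0=g_0(x)x^X,\qquad \Psi_1=g_1(x)(1-x)^Y,\qquad g_0(0)=g_1(1)=1,
$$
where $g_0$ is holomorphic and invertible on $\C\setminus[1,\infty)$, and
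$g_1$ on $\C\setminus(-\infty,0]$. The {\em associator} is the constant
$\Phi(X,Y)=\Psi_1^{-1}\Psi_0$. Its formal expansion is the exponential of a
Lie series in $X,Y$. Thus $\Phi(X,Y)$ also makes sense for operators divisible
by $h$ on a finitely generated $\C[[h]]$-module, \cite{Dr2}.

\subsection{Two settings.}
We work in one of the following settings. In both, $\hbar=h/(\pi\ii)$.

(F) {\em Formal.} Here $\K=\C[[h]]$, and $\Ha$ is any quasitriangular
quantized universal enveloping algebra whose classical limit is the enveloping
algebra of a finite dimensional Lie algebra.

(N) {\em Numerical.} Here $\K=\C$ and $\Ha=\U_q(\g)$, where $\g$ is semisimple,
$h\in\C\setminus\pi\ii\Q$, and $q^x=e^{hx}$. Every $q$ that is not a root of
unity arises in this way. The invariant form is normalized so that the short
roots of each simple factor have square length $2$. We write
$\omega\in S^2\g$ for its inverse and $G$ for the simply connected group of
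$\g$. The simple finite dimensional type 1 modules over $\Ha$ and the simple
finite dimensional $\g$-modules have the same labels $\lambda$ and the same
dimensions. Hence $\Ha$ and $\U(\g)$ share the completion
$\U=\prod_\lambda\End(V_\lambda)$.

Let $\Delta_\Ha$ and $\Ru$ be the coproduct and the universal R-matrix of
$\Ha$, and let $\Delta$ be the cocommutative coproduct of an enveloping
algebra. Tensor powers of $\U$ are completed.

\begin{thm}[\cite{Dr1,Dr2} for (F); \cite{KL,NT} for (N)]
\label{twist}
In case {\rm(F)}, there are a Lie algebra $\g$, free of finite rank over $\K$,
an invariant $\omega\in S^2\g$, and an identification of the algebra $\Ha$ with
the $h$-adic completion $\U$ of $\U(\g)$ for which the statement below holds.
In both cases, there is an invertible counital element $\F\in\U^{\tp2}$ such
that
\begin{gather}
\Delta_\Ha=\F^{-1}\Delta(\cdot)\F,\qquad
\Ru=\F_{21}^{-1}e^{h\omega}\F,\label{F1}\\
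\Phi\,(\Delta\tp\id)(\F)\F_{12}=(\id\tp\Delta)(\F)\F_{23},
\qquad \Phi=\Phi(\hbar\omega_{12},\hbar\omega_{23}).\label{F2}
\end{gather}
\end{thm}
\noindent
For the Drinfeld-Jimbo algebra $\U_h(\g_0)$, one may take $\g=\g_0[[h]]$ and
the constant split Casimir $\omega$. The references for (N) treat simple $\g$;
the semisimple case follows by taking tensor products.

\subsection{FRT- and RE-type algebras.}
We call an $\Ha$-bimodule $\A$ {\em locally finite} if it is a union of
sub-bimodules finitely generated over $\K$. In case (N), these are required to
be of type 1 on both sides. Then $\U^{\tp n}$ acts on $\A^{\tp n}$ from the
left and from the right, by $\tr$ and $\tl$. In case (N), a locally finite
bimodule is the same as a rational $G\times G$-module. All bimodules below are
locally finite, and $P$ denotes the flip of two tensor factors.

Following \cite{DM}, an associative $\Ha$-bimodule algebra $(\A,\tilde m)$ is
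of {\em FRT-type} if
\begin{equation}
\label{frttype}
\tilde m(u\tl\Ru)=\tilde m P(\Ru\tr u),\qquad u\in\A\tp\A.
\end{equation}
By means of the antipode, a bimodule is a left module over the coopposite of
$\Ha$ tensored with $\Ha$. The cocycle $\Ru_{13}\Ru_{23}$ twists this Hopf
algebra into the twisted tensor square of $\Ha$. The module algebras over the
latter that are commutative with respect to its R-matrix are said to be of
{\em RE-type}.

Let $\rho\colon\Ha\to\M=\End(V)$ be a representation on a free $\K$-module of
rank $d$, of type 1 in case (N). Put $R=(\rho\tp\rho)(\Ru)$ and $S=PR$. The
module $E=\M^*$ is spanned by the entries of a matrix $T$. It is a bimodule
with $x\tr T=T\rho(x)$ and $T\tl x=\rho(x)T$. The graded algebras $\Ta_R$ and
$\La_R$ are generated by $E$ with the respective relations
$$
RT_1T_2=T_2T_1R,\qquad\qquad R_{21}L_1RL_2=L_2R_{21}L_1R,
$$
where $T$ is renamed $L$ in the second case.

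\begin{thm}[\cite{DM}]
\label{DM}
The twist by $\Ru_{13}\Ru_{23}$ is a bijection between the FRT-type and the
RE-type multiplications on a bimodule. The algebra $\Ta_R$ is of FRT-type, and
its twist is $\La_R$.
\end{thm}

The FRT relations can be written as $ST_1T_2=T_1T_2S$. Therefore, over a
field, the algebra dual to the degree $n$ part of the coalgebra $\Ta_R$ is the
commutant of $S_1,\ldots,S_{n-1}$ in $\End(V^{\tp n})$. These operators
represent the braid group $B_n$.

\subsection{Integral forms.}
\label{ssInt}
Let $\g$ be semisimple. Choose an integer $\delta>0$ such that
$\delta(\mu,\nu)\in\Z$ for all weights, and put $\Oa=\Z[v,v^{-1}]$, $q=v^\delta$,
$q_i=q^{(\alpha_i,\alpha_i)/2}$. A finite dimensional $\g$-module $V$ has a
quantum form over $\Oa$, the direct sum of the corresponding Weyl modules of
Lusztig. Its R-matrix is defined over $\Oa$, \cite{Lu}. Namely,
\begin{equation}
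\label{tri}
R=R_0\Bigl(1+\sum_{\beta>0}\Theta_\beta\Bigr),
\end{equation}
where $R_0$ multiplies a product of vectors of weights $\mu,\nu$ by
$q^{(\mu,\nu)}$. The operator $\Theta_\beta$ lowers the first weight by $\beta$
and raises the second by $\beta$. Moreover, $\Theta_{k\alpha_i}$ is a unit times
$(q_i-q_i^{-1})^kF_i^{(k)}\tp E_i^k$.

Thus $\Ta_R$ and $\La_R$ are defined over $\Oa$. For a nonzero element $v$ of a
field, we denote their specializations by $\Ta_R(v)$ and $\La_R(v)$. The proof
of Theorem \ref{DM} uses only the R-matrix and the antipode, and it is valid
over any commutative ring; compare \cite{LTV}. In particular, $\Ta_R$ and
$\La_R$ are isomorphic as graded $\Oa$-modules.

\section{Twist-equivalence with commutative algebras.}
\label{sTE}
\subsection{A property of the associator.}
Since $\F$ is not a cocycle, a twist by $\F$ does not preserve associativity in
general. The next lemma will show that the defect vanishes for the algebras we
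consider.

\begin{lemma}
\label{key}
Let $X,Y$ be endomorphisms of a finitely generated $\K$-module $W$. In case
{\rm(F)}, assume that they are divisible by $h$. In case {\rm(N)}, assume that
the eigenvalues of $X$, $Y$, and $X+Y$ lie in $\hbar\Q$. Let
$\alpha,\beta\colon W\to W'$ be linear maps with $\alpha X=0$ and $\beta Y=0$.
Then
$$
\alpha=\beta\,\Phi(X,Y)\quad\Longleftrightarrow\quad\alpha=\beta .
$$
\end{lemma}
\begin{proof}
Case (F). Write $\Phi(X,Y)=1+Xa+Yb$, where $a,b$ are series in $X,Y$. Then
$\beta\Phi=\beta+\beta Xa$. If $\alpha=\beta$, then $\beta X=0$, so
$\beta\Phi=\alpha$. If $\alpha=\beta\Phi$, then
$0=\alpha X=\beta X(1+aX)$. The operator $1+aX$ is invertible, hence
$\beta X=0$ and $\alpha=\beta$.

Case (N). We may assume that $W'$ is finite dimensional. Note that $\hbar\Q$
contains no nonzero integer. Put
$$
f_0=\alpha\Psi_0^{-1}=\alpha g_0^{-1},\qquad
f_1=\beta\Psi_1^{-1}=\beta g_1^{-1}.
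$$
These functions are holomorphic on $\C\setminus[1,\infty)$ and
$\C\setminus(-\infty,0]$, respectively, with $f_0(0)=\alpha$ and
$f_1(1)=\beta$. Both satisfy
\begin{equation}
\label{dual}
f'=-f\Bigl(\frac{X}{x}+\frac{Y}{x-1}\Bigr).
\end{equation}
The equality $\alpha=\beta\Phi$ means that $f_0=f_1$ on $(0,1)$.

Suppose that it holds. Then $f_0$ and $f_1$ glue to an entire function $f$. By
(\ref{dual}), $\|f'\|\le C\|f\|/|x|$ for large $|x|$. So $f$ has polynomial
growth and is a polynomial. If $f\neq0$ and $cx^k$ is its leading term, then
$kc=-c(X+Y)$. This gives $k\in\hbar\Q$, that is, $k=0$. Hence $f$ is constant
and $\alpha=\beta$.

Conversely, let $\alpha=\beta$. Then the constant $\alpha$ solves (\ref{dual}).
If $f_0-\alpha$ were nonzero, its lowest term $cx^k$ at $0$ would satisfy
$k\ge1$ and $kc=-cX$, which is impossible. So $f_0=\alpha$. The same argument
at $x=1$ gives $f_1=\alpha$.
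\end{proof}

\subsection{Classification of FRT- and RE-type algebras.}
For a bimodule $\A$, define an operator $t$ on $\A\tp\A$ by
$$
t(u)=\omega\tr u-u\tl\omega .
$$
It commutes with $P$.

\begin{definition}
A bimodule algebra $(\A,m)$ over $(\U,\Delta)$ is of {\em classical type} if it
is associative, commutative, and $h\,m\circ t=0$.
\end{definition}
\noindent
In case (N), this notion does not involve $q$. It describes the commutative
algebras with a rational action of $G\times G$ on which the left and right
split Casimirs give the same bidifferential operator.

\begin{thm}
\label{class}
In cases {\rm(F)} and {\rm(N)}, the formula
\begin{equation}
\label{star}
\tilde m(u)=m(\F\tr u\tl\F^{-1}),\qquad u\in\A\tp\A,
\end{equation}
is a bijection between the multiplications of classical type and those of
FRT-type on any locally finite bimodule $\A$. Consequently, the categories of
locally finite algebras of classical type, of FRT-type, and of RE-type are
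isomorphic, by twists that preserve the underlying bimodules and homomorphisms.
\end{thm}
\begin{proof}
By (\ref{F1}), formula (\ref{star}) is a bijection between the bilinear maps $m$
that are equivariant for $\Delta$ and the maps $\tilde m$ that are equivariant
for $\Delta_\Ha$. It preserves invariant units, because $\F$ is counital. We
translate commutativity first and associativity second.

{\em Commutativity.} For $u\in\A\tp\A$, put
$w=\F\tr u\tl\F_{21}^{-1}e^{h\omega}$. By (\ref{F1}),
$$
\tilde m(u\tl\Ru)=m(w),\qquad
\tilde mP(\Ru\tr u)=mP\bigl(e^{h\omega}\tr w\tl e^{-h\omega}\bigr)=mPe^{ht}(w).
$$
Thus (\ref{frttype}) is equivalent to $m=mPe^{ht}$. Iterating this equality
gives $m(e^{2ht}-1)=0$. Now $e^{2ht}-1$ is $ht$ times an invertible operator.
In case (F), this is seen from the power series. In case (N), $t$ is
diagonalizable with rational eigenvalues. Indeed, this is true of $\omega$ on a
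tensor product of two finite dimensional $\g$-modules, and the left and right
actions commute. It remains to note that $e^{2hr}\ne1$ for rational $r\neq0$.
We conclude that (\ref{frttype}) is equivalent to
\begin{equation}
\label{comm}
h\,mt=0,\qquad mP=m.
\end{equation}

{\em Associativity.} Assume (\ref{comm}), and put $\alpha=m(m\tp\id)$ and
$\beta=m(\id\tp m)$. For $u\in\A^{\tp3}$, put $w=J\tr u\tl J^{-1}$, where
$J=(\Delta\tp\id)(\F)\F_{12}$. The equivariance of $m$ and (\ref{F2}) give
$$
\tilde m(\tilde m\tp\id)(u)=\alpha(w),\qquad
\tilde m(\id\tp\tilde m)(u)=\beta(\Phi\tr w\tl\Phi^{-1}).
$$
Let $X=\hbar t_{12}$ and $Y=\hbar t_{23}$. We work on the tensor cube of a
finitely generated sub-bimodule. The operator $w\mapsto\Phi\tr w\tl\Phi^{-1}$
equals $\Phi(X,Y)$. In case (F), this holds because $\Phi$ is the exponential of
a Lie series and $x\mapsto(w\mapsto x\tr w-w\tl x)$ respects commutators. In
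case (N), let $\Psi_0,\Psi_1$ be the normalized solutions of (\ref{hyp}) for
$\hbar\omega_{12},\hbar\omega_{23}$. Then $w\mapsto\Psi_k\tr w\tl\Psi_k^{-1}$ are
the normalized solutions for $X,Y$, and the claim follows.

Hence $\tilde m$ is associative if and only if $\alpha=\beta\Phi(X,Y)$. By
(\ref{comm}), $\alpha X=0$ and $\beta Y=0$. In case (N), the eigenvalues of $X$
and $Y$ lie in $\hbar\Q$. So do those of $X+Y$, because $t_{12}+t_{23}$ is the
operator $t$ between the middle factor and the tensor product of the outer
ones. By Lemma \ref{key}, $\tilde m$ is associative if and only if
$\alpha=\beta$, that is, if and only if $m$ is associative.

This proves the first assertion. A bimodule map commutes with the action of
$\F$, so it is multiplicative for $m$ exactly when it is multiplicative for
$\tilde m$. The same applies to the twist of Theorem \ref{DM}, whence the second
assertion.
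\end{proof}

\subsection{FRT and RE algebras.}
Put $\Omega=(\rho\tp\rho)(\omega)$. Let $I$ be the ideal of the polynomial ring
$\K[\M]$ generated by the entries of $[\Omega,T_1T_2]$, and let
$$
\Ca_V=\K[\M]/hI .
$$
In case (N), $\Ca_V=\C[\M]/I$ is the coordinate ring $\C[\M^\Omega]$ of the
scheme $\M^\Omega$. We do not assume that $I$ is a radical ideal.

\begin{thm}
\label{main}
In cases {\rm(F)} and {\rm(N)}, the identity map of $E$ extends to an
isomorphism of graded bimodule algebras from $\Ta_R$ onto the twist
{\rm(\ref{star})} of $\Ca_V$. Hence $\La_R$ and $\Ta_R$ are both
twist-equivalent to the commutative algebra $\Ca_V$. In case {\rm(N)}, the map
$\Ta_R\to\C[\M^\Omega]$ is also an isomorphism of coalgebras.
\end{thm}
\begin{proof}
The defining relations of $\Ta_R$ are condition (\ref{frttype}) for
$u\in E\tp E$. So any bimodule map from $E$ to an FRT-type algebra extends
uniquely to a homomorphism from $\Ta_R$. In other words, $\Ta_R$ is the free
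FRT-type algebra on $E$.

The ideal $I$ is generated by $mt(E\tp E)$. It is a sub-bimodule, since $\omega$
is invariant. The map $mt$ is a derivation in each argument, so $h\,mt$
vanishes on $\Ca_V$. Hence $\Ca_V$ is the free algebra of classical type on
$E$. The isomorphism of categories in Theorem \ref{class} preserves bimodules
and their maps, so it takes one free algebra to the other. The statement about
$\La_R$ follows from Theorem \ref{DM}.

In case (N), $\C[\M^\Omega]$ is a quotient bialgebra of $\C[\M]$, paired with
$\U$ through $\rho$. Product (\ref{star}) reads
$$
a*b=\langle a_{(1)}\tp b_{(1)},\F^{-1}\rangle\;a_{(2)}b_{(2)}\;
\langle a_{(3)}\tp b_{(3)},\F\rangle .
$$
The coproduct is multiplicative for $*$, because the two middle pairings in the
product of the coproducts of $a$ and $b$ cancel. On $E$ it agrees with the
coproduct of $\Ta_R$, so the two coincide.
\end{proof}

The algebra dual to the degree $n$ part of $\C[\M^\Omega]$ is the commutant of
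the permutations and the operators $\Omega_{ij}$ on $V^{\tp n}$. Choose a
Hermitian product on $V$ invariant under a compact form of $G$. Then $\Omega$ is
self-adjoint, so this commutant is semisimple. Thus the coalgebra
$\C[\M^\Omega]$ is cosemisimple.

\subsection{Roots of unity.}
A twist changes the multiplication and keeps the coproduct. The following
theorem therefore shows that Theorem \ref{main} cannot be extended to any
further $q$ at which $\U_q(\g)$ is defined.

\begin{thm}
\label{iff}
Let $\g$ be semisimple and act nontrivially on $V$. Let $v\in\C^*$ be such that
$q_i^2\ne1$ for all $i$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $q$ is not a root of unity;
\item[\rm(b)] the bialgebra $\Ta_R(v)$ is a twist of $\C[\M^\Omega]$;
\item[\rm(c)] the coalgebra $\Ta_R(v)$ is cosemisimple.
\end{enumerate}
\end{thm}
\begin{proof}
We have proved (a)$\Rightarrow$(b)$\Rightarrow$(c). Assume (c). The full twist
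of $B_n$ is central in $B_n$, so it acts on $V^{\tp n}$ by a central element of
the commutant. The commutant is semisimple, hence the full twist is
diagonalizable. We show that this fails for some $n$ if $q$ is a root of unity.

Take a summand of $V$ with highest vector $u_0$ of weight $\lambda$, and an
index $i$ with $a=\langle\lambda,\alpha_i^\vee\rangle>0$. The vectors
$u_k=F_i^{(k)}u_0$, $0\le k\le a$, are nonzero and satisfy
$$
F_iu_k=[k+1]u_{k+1},\qquad E_iu_k=[a-k+1]u_{k-1},
$$
where the brackets denote $q_i$-integers. On the products $u_k\tp u_l$, only the
terms of (\ref{tri}) with $\beta\in\Z\alpha_i$ act nontrivially.

Suppose first that $q_i^{2a}\neq1$ or $q_i^2\ne-1$. Put $u=u_0$ if
$q_i^{2a}\ne1$, and $u=u_1$ otherwise. Let $\mu$ be the weight of $u$, and put
$r=q^{-(\mu,\alpha_i)}$ and $s=r^2$. In both cases $E_iu=0$ and $u'=F_iu\ne0$.
Also $s\neq1$, since $s=q_i^{-2a}$ in the first case and $s=q_i^4$ in the second.
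The operator $\bar S=q^{-(\mu,\mu)}S$ fixes $u\tp u$, and
$$
\bar S(u'\tp u)=r\,u\tp u',\qquad
\bar S(u\tp u')=r\,u'\tp u+b\,u\tp u'
$$
for some scalar $b$. It also fixes the nonzero vector $F_i(u\tp u)$, which
forces $b=1-s$. Consider the $n$ vectors in $V^{\tp n}$ with one factor $u'$ and
all other factors $u$. After renumbering and rescaling them, the operators
$\bar S_k$ act on their span by the unreduced Burau matrices, with blocks
$\left(\begin{smallmatrix}1-s&s\\1&0\end{smallmatrix}\right)$. In this
representation, the full twist equals
$$
s^n+(1-s)\,\xi\eta,\qquad \xi=(1,\ldots,1)^{\mathrm t},\quad
\eta=(1,s,\ldots,s^{n-1}).
$$
Indeed, for generic $s$ it fixes $\xi$ and acts by $s^n$ on the reduced Burau
module $\ker\eta$. Let $n$ be the order of $s$. Then $\eta\xi=0$, and the full
twist is a nontrivial unipotent operator.

It remains to treat the case where $q_i^2=-1$ and $a$ is even. Then
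$E_iu_1=F_iu_1=0$ and $E_iu_2=\pm u_1$. Put
$\epsilon=q^{(\lambda-\alpha_i,\lambda-\alpha_i)}$, so that
$q^{(\lambda,\lambda-2\alpha_i)}=-\epsilon$. For $w=u_0\tp u_2-u_2\tp u_0$, formula
(\ref{tri}) gives
$$
S(u_1\tp u_1)=\epsilon\,u_1\tp u_1,\qquad
Sw=\epsilon w+b\,u_1\tp u_1,\quad b\ne0 .
$$
Hence the full twist $S^2$ of $B_2$ is not diagonalizable.
\end{proof}

\section{Applications: quantization on matrix spaces.}
\label{sApp}
In this section, $\g$ is a complex semisimple Lie algebra and $V$ is any
$\g$-module of finite dimension $d$. We put $p(n)=\dim\C[\M^\Omega]_n$.

\subsection{Torsion and ideals.}
\begin{corollary}
\label{tors}
For $\Ha=\U_h(\g)$, the degree $n$ part of $\La_R$, as well as that of $\Ta_R$,
is isomorphic to $I_n\oplus\C[\M^\Omega]_n[[h]]$. Here $I\subset\C[\M]$ is the
ideal of $\M^\Omega$, and $h$ acts on $I_n$ by zero.
\end{corollary}
\begin{proof}
A finite dimensional $\g$-module has no nontrivial deformations, so we may take
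$\Omega$ independent of $h$. Then the degree $n$ part of $\Ca_V$ is
$\C[\M]_n[[h]]/hI_n[[h]]$, which has the stated form. Twists do not change the
underlying module.
\end{proof}

\begin{corollary}
\label{generic}
Let $v\in\C^*$ be not a root of unity. Then the degree $n$ parts of $\La_R(v)$
and $\Ta_R(v)$ have dimension $p(n)$. The invariant two-sided ideals of either
algebra correspond bijectively to the closed $G\times G$-stable subschemes of
$\M^\Omega$. The quotient by such an ideal is a twist of the coordinate ring of
the subscheme.
\end{corollary}
\begin{proof}
Apply Theorems \ref{class} and \ref{main}, noting that invariant ideals are the
kernels of equivariant homomorphisms.
\end{proof}
\noindent
In particular, the reduced variety underlying $\M^\Omega$ is quantized by a
quotient of $\La_R(v)$.

\subsection{Reduction to finitely many degrees.}
For a nonzero element $v$ of any field, put
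$$
p_v(n)=\dim\Ta_R(v)_n=\dim\La_R(v)_n .
$$
By Corollary \ref{generic}, the $\Oa$-module $(\Ta_R)_n$ has generic rank $p(n)$.
Therefore $p_v(n)\ge p(n)$. The proof of the next lemma adapts a filtration
used to show that quantized coordinate rings are noetherian, see \cite{BG}.

\begin{lemma}
\label{mono}
The function $p_v$ is the Hilbert function of a graded quotient of a commutative
polynomial ring in $d^2$ variables.
\end{lemma}
\begin{proof}
Choose a basis of $V$ consisting of vectors of weights $\mu_1,\ldots,\mu_d$. Put
$\phi(T_{jk})=\mathrm{ht}(\mu_j-\mu_k)$, where $\mathrm{ht}$ is the linear form
equal to $1$ on the simple roots. Both $R$ and $R^{-1}$ have the triangular form
(\ref{tri}). For any two generators $x,y$, the relation $T_2T_1=RT_1T_2R^{-1}$
therefore gives
$$
yx=\epsilon\,xy+\sum b\,x'y',\qquad \epsilon\neq0,
$$
where in each term of the sum $\phi(x')=\phi(x)+k$ and $\phi(y')=\phi(y)-k$ for
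some $k>0$. If $\phi(x)\ge\phi(y)$, then
$\phi(x')^2+\phi(y')^2>\phi(x)^2+\phi(y)^2$.

Define the weight of a word as the sum of $\phi^2$ over its letters. Filter
$\Ta_R(v)$ by the spans of the words of weight at least a given number. This
filtration is finite in each degree. In the associated graded algebra, any two
generators commute up to a nonzero scalar, so the ordered monomials span it.
Fix a monomial order. The exponents of those monomials that are linear
combinations of smaller ones of the same degree form an ideal of the monoid
$\Z_{\ge0}^{d^2}$. The other monomials form a basis. Hence $p_v$ is the Hilbert
function of the corresponding commutative monomial algebra.
\end{proof}

We recall Macaulay's theorem, \cite[Section 4.2]{BH}. There are universal
functions $a\mapsto a^{\langle n\rangle}$ such that the Hilbert function $f$ of
any graded quotient of a polynomial ring satisfies
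$f(n+1)\le f(n)^{\langle n\rangle}$ for $n\geq1$, with equality for all large $n$.
Fix $D\ge1$ such that
\begin{equation}
\label{D}
p(n+1)=p(n)^{\langle n\rangle}\qquad\text{for all } n\ge D.
\end{equation}
This number is determined by the Hilbert function of the classical cone
$\M^\Omega$.

\begin{propn}
\label{persist}
If $p_v(n)=p(n)$ for all $n\le D$, then $p_v=p$.
\end{propn}
\begin{proof}
Let $n\ge D$ and $p_v(n)=p(n)$. Then Lemma \ref{mono} and (\ref{D}) give
$p(n+1)\le p_v(n+1)\le p(n)^{\langle n\rangle}=p(n+1)$.
\end{proof}

\subsection{Roots of unity of large order.}
Let $c$ be the largest absolute value of an eigenvalue of $\Omega$, and let
$\delta$ be as in Subsection \ref{ssInt}. The proof below is an exponent count
of a kind familiar in the theory of Fuchsian systems. For generic values of the
parameter, a similar comparison of monodromy with residues is made in \cite{MT}.

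\begin{propn}
\label{large}
If $v\in\C$ is a root of unity of order $\ell>8\delta c\,n\,d^n$, then
$p_v(n)=p(n)$.
\end{propn}
\begin{proof}
Galois conjugate values of $v$ have the same $p_v$. So we may take
$v=e^{2\pi\ii/\ell}$, that is, $q=e^{\pi\ii\hbar}$ with $\hbar=2\delta/\ell$. Let
$\kappa$ be the monodromy representation of $B_n$ on $V^{\tp n}$ given by the
Knizhnik-Zamolodchikov system
$$
\frac{\partial f}{\partial z_j}=\hbar\sum_{l\ne j}\frac{\Omega_{jl}}{z_j-z_l}\,f .
$$
By the Drinfeld-Kohno theorem \cite{Dr1}, for formal $\hbar$ it is equivalent to
the representation by $S_1,\ldots,S_{n-1}$. The characters of the two
representations are entire functions of $\hbar$, so they agree at our value.

We claim that a subspace $W\subset V^{\tp n}\oplus V^{\tp n}$ is invariant under
$\kappa\oplus\kappa$ if and only if it is invariant under the permutations and
all $\Omega_{jl}$. The ``if'' part is clear. Let $W$ be invariant under
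$\kappa\oplus\kappa$, of dimension $k\le2d^n$. Parallel transport gives a
single-valued family of subspaces $W_z$. Fix $z_2,\ldots,z_n$, and let $f(z_1)$ be
a nonzero flat section of the line $\wedge^kW_z$. It is multiplied by a scalar
when $z_1$ goes around $z_l$, and it has moderate growth. Hence
$$
f=y(z_1)\prod_{l\ge2}(z_1-z_l)^{a_l},
$$
where $y$ is a vector polynomial that does not vanish at any $z_l$.

Comparing leading terms at $z_l$ shows that $a_l$ is an eigenvalue of
$\hbar\Omega_{1l}$, acting as a derivation on the $k$-th exterior power. In the
same way, at infinity, $\deg y+\sum a_l$ is an eigenvalue of
$\hbar\sum_l\Omega_{1l}$. Each $\Omega_{1l}$ has norm at most $kc$ on this
exterior power. Therefore
$$
\deg y\le2(n-1)kc\hbar\le8\delta c\,n\,d^n/\ell<1 .
$$
So $W_z$ does not depend on $z_1$. By symmetry, it does not depend on $z$ at
all. Then $W$ is preserved by the coefficients of the system, hence by every
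$\Omega_{jl}$. A generator of $B_n$ acts by a transposition composed with a
parallel transport, so $W$ is preserved by the permutations too. This proves
the claim.

Taking orthogonal complements, we see that $\kappa$ is completely reducible.
Applying the claim to graphs of operators, we see that the commutant of $\kappa$
is that of the permutations and the $\Omega_{jl}$, which has dimension $p(n)$.
The representation by $S_1,\ldots,S_{n-1}$ has the same character as $\kappa$, so
its semisimplification is $\kappa$. Passing to the semisimplification cannot
decrease the dimension of the commutant. Thus $p_v(n)\le p(n)$.
\end{proof}

\subsection{Flatness.}
\begin{thm}
\label{flat}
Let $V$ be any finite dimensional module over a semisimple Lie algebra.
\begin{enumerate}
\item[\rm(a)] For $v\in\C^*$, the algebras $\La_R(v)$ and $\Ta_R(v)$ have the
Hilbert series of $\C[\M^\Omega]$, except possibly when $v$ is a root of unity
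of order at most $8\delta c\,D\,d^D$.
\item[\rm(b)] There is an integer $N>0$ such that, after $N(v^N-1)$ is inverted
in $\Oa$, the degree $n$ parts of $\La_R$ and $\Ta_R$ are projective modules of
rank $p(n)$ for all $n$. In particular, $p_v=p$ over every field in which
$N\neq0$ and $v^N\ne1$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) combines Corollary \ref{generic} with Propositions \ref{persist} and
\ref{large}.

For (b), let $Z\subset\mathrm{Spec}\,\Oa$ be the set of points where
$p_v(n)>p(n)$ for some $n\le D$. It is closed, being a finite union of closed
sets. Outside $Z$ we have $p_v=p$, by Proposition \ref{persist}. By (a), there
is $N'$ such that $v^{N'}-1$ vanishes at all points of $Z$ of characteristic
zero. Then $N''(v^{N'}-1)$ vanishes on all of $Z$ for some integer $N''>0$. Put
$N=N'N''$. Over the localization of $\Oa$ at $N(v^N-1)$, each graded component is
a finitely generated module with constant fibre dimension. Since the ring is
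reduced and noetherian, the module is projective.
\end{proof}

The exceptional set in (a) can contain roots of unity of arbitrarily large
order, even for a fixed Lie algebra.

\begin{example}
Let $\g=sl(2)$, and let $V$ be the simple module of even highest weight $k\ge4$.
Let $q$ be a root of unity of order $k(k+1)$. The order of $q^2$ exceeds $2k+1$,
so $V\tp V$ is the direct sum of the simple modules of highest weights $2j$,
$0\le j\le k$. On the $j$-th summand, $S$ acts by the scalar
$(-1)^{k-j}q^{\,j(j+1)-k(k+2)/2}$. The scalars for $j=0$ and $j=k$ coincide,
whereas the eigenvalues of $\Omega$ on all summands are distinct. Hence
$p_v(2)\ge p(2)+2(2k+1)$.
\end{example}
\noindent
We do not know whether every exceptional value of $v$ is already detected in
degree two.

\end{document}
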